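\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{hypothesis}[theo]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Intertwining for boundary diffusions]{Intertwining relations for boundary diffusions and a dimension-free comparison of spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

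\begin{abstract}\noindent
We compare the whole spectrum of a diffusion reflected in a compact manifold $M$ with that of the diffusion induced on its boundary $\Sigma$. If the Bakry-\'Emery tensor is non-negative and $\Sigma$ is convex and weighted mean convex, the eigenvalue counting functions satisfy $N_\Sigma(\lambda)\leq(2+\varepsilon)N_M(C\varepsilon^{-5}\lambda)$ for all $\lambda>0$ and $0<\varepsilon\leq1$, with a universal constant $C$. The factor $2$ is optimal. The result extends to a twisted criterion which allows negative curvature and non-convex boundaries. We apply it to Poincar\'e inequalities on $\Sigma$ and test its assumptions on examples.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{Section1}

This paper is about spectral estimates for diffusions on which the Bakry-\'Emery criterion gives no information. Let $M$ be a compact Riemannian manifold with boundary $\Sigma$ and let $V$ be a smooth potential. Two reversible diffusions are attached to these data. The first one is reflected at $\Sigma$ and the second one lives on $\Sigma$. Their generators are
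\[
L=\Delta-\langle\nabla V,\nabla\cdot\rangle\qquad\text{and}\qquad -A=\Delta_\Sigma-\langle\nabla_\Sigma V,\nabla_\Sigma\cdot\rangle .
\]
We denote by $\II$ the second fundamental form of $\Sigma$ for the outer unit normal $\nu$, and by $H_V=\tr\II-\partial_\nu V$ its weighted mean curvature. The model assumptions are
\begin{equation}\label{E1.1}
\MM:=\Ric+\nabla^2V\geq0,\qquad \II\geq0,\qquad H_V\geq0 .
\end{equation}
For a constant potential, they mean that the Ricci curvature is non-negative and that the boundary is convex.

Under \eqref{E1.1}, the reflected diffusion is well understood. It falls within the theory of Bakry and \'Emery \cite{BE}, and the method of twisted gradients, developed by Arnaudon, Bonnefont and Joulin \cite{ABJ} in $\R^n$ and by Huguet \cite{Hug} on manifolds, produces spectral gaps when $\MM$ is not uniformly positive. In the Euclidean case, the gap is now known up to a universal factor, by the solution of the Kannan-Lov\'asz-Simonovits conjecture \cite{BKL}. The situation on $\Sigma$ is different. By the Gauss equation, its Bakry-\'Emery tensor in a unit direction $e$ is
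\[
\MM(e,e)-\mathrm{sec}(e,\nu)+H_V\,\II(e,e)-|\II e|^2,
\]
and \eqref{E1.1} gives no lower bound on this quantity.

Earlier estimates on $\Sigma$ rest on Reilly's formula \cite{Rei} and on its weighted version \cite{MD,KM}. They go back to Choi and Wang \cite{CW} and to Xia \cite{Xia}. The closest to our subject is due to Kolesnikov and Milman \cite{KM}: if $\MM\geq\rho\geq0$, $\II\geq\varkappa>0$ and $H_V\geq\xi>0$, then $\lambda_1(\Sigma)\geq\max(\rho/2,\varkappa\xi)$. This bound concerns one eigenvalue and degenerates when the strict positivity is lost. Higher eigenvalues of $\Sigma$ have been compared with Steklov eigenvalues, in \cite{WX,Kar} for uniformly convex boundaries, and in \cite{CGH} with constants depending on the geometry near $\Sigma$.

We show that the spectrum of $M$ itself can take the place of these positivity assumptions, at every frequency. Let $N_M(\lambda)$ and $N_\Sigma(\lambda)$ count the eigenvalues at most $\lambda$ of $-L$, with Neumann condition, and of $A$. Our main result, Theorem \ref{P5.2}, states that under \eqref{E1.1},
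\begin{equation}\label{E1.2}
N_\Sigma(\lambda)\leq(2+\varepsilon)\,N_M\!\left(C\varepsilon^{-5}\lambda\right),\qquad \lambda>0,\quad 0<\varepsilon\leq1 .
\end{equation}
The constant $C$ is universal: it involves neither the dimension, nor the potential, nor any other bound on the curvatures. In particular,
\[
\lambda_{3k-1}(\Sigma)\geq c\,\lambda_k(M),\qquad k\geq1 .
\]
Thus at most one non-trivial eigenvalue of $\Sigma$ can be much smaller than the spectral gap of $M$. This exceptional eigenvalue does occur, even for connected boundaries. Kasue \cite{Kas} proved that a compact manifold with non-negative Ricci curvature and mean convex boundary has at most two boundary components. For convex boundaries, this count is the limit $\lambda\to0$ in \eqref{E1.2}. The theorem is proved under a twisted criterion, which every compact weighted manifold satisfies above some frequency $K$.

The proof uses a non-local twist. Instead of multiplying the gradient by a section of $\mathrm{GL}(TM)$ as in \cite{Hug}, we first extend a function of $\Sigma$ to $M$, and differentiate afterwards. For the resulting norms, the boundary diffusion satisfies a Bakry-\'Emery type estimate, although its own curvature is not controlled. The low modes of $\Sigma$ are then of two kinds. Some of them extend to low modes of $M$. The others have very small extensions, and we prove that their differentials are almost collinear at most points, as happens across a thin slab. Each kind accounts for about $N_M$ modes, which explains the factor $2$.

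The text is organised as follows. Section \ref{Section2} sets the notation and the twisted criterion. In Section \ref{Section3}, we obtain two intertwining estimates for the resolvent of $A$. Section \ref{Section4} contains the rank-one property, which is the main step. The comparison of spectra is proved in Section \ref{Section5} and applied in Section \ref{Section6}. The examples of Section \ref{Section7} show that the factor $2$, the exceptional eigenvalue and the condition on $H_V$ cannot be avoided. Up to Section \ref{Section5}, we only use Reilly's formula and basic elliptic theory. We make no attempt to optimise the constants, and we do not address the reverse inequality.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reilly's formula and the twisted criterion}\label{Section2}

From now on, $M$ is a smooth, compact and connected Riemannian manifold of dimension at least $2$. Its boundary $\Sigma$ is smooth and non-empty, and may be disconnected. We denote by $\mu$ and $\sigma$ the measures with density $e^{-V}$ on $M$ and on $\Sigma$, and by $\|\cdot\|$ the norm of $L^2(\mu)$. The convention for $\II$ is $\II(X,Y)=\langle\nabla_X\nu,Y\rangle$. Eigenvalues are repeated with their multiplicities:
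\[
0=\lambda_0(M)<\lambda_1(M)\leq\dots,\qquad 0=\lambda_0(\Sigma)\leq\lambda_1(\Sigma)\leq\dots
\]
The counting functions include the zero eigenvalues. Tensors and matrices carry their Hilbert-Schmidt norms. Linear operators act on vector-valued functions coordinate by coordinate, and squared norms are summed over the coordinates. The letters $c$ and $C$ stand for positive universal constants.

\begin{hypothesis}[Twisted criterion with constant $K\geq0$]\label{H}
There is a smooth function $u>0$ on $M$ such that
\[
\MM-\frac{Lu}{2u}\geq-K\ \text{ on } M,\qquad
\II+\frac{\partial_\nu u}{2u}\geq0\ \text{ and }\ H_V+\frac{\partial_\nu u}{2u}\geq0\ \text{ on }\Sigma .
\]
\end{hypothesis}

The choice $u=1$ gives $\MM\geq-K$, $\II\geq0$ and $H_V\geq0$, so \eqref{E1.1} is a special case with $K=0$. The scalar twist $u\,\mathrm{id}$ of \cite{ABJ,Hug} shifts $\MM$ by $-Lu/u$. We only use half of this shift, in order to keep a part of the Hessian in Lemma \ref{P2.2}. Taking $\partial_\nu\log u$ large enough, one sees that the assumption always holds for some $K$.

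Multiplying the metric by $\lambda$ divides $K$ and all the eigenvalues by $\lambda$. For this reason, \emph{we suppose until the end of Section \ref{Section4} that Assumption \ref{H} holds with $K=1$}.

For $F\in\CC^\infty(M)$ with trace $f$ on $\Sigma$, we set
\begin{align*}
Q(F)={}&\int_M\left(|\nabla^2F|^2+\MM(\nabla F,\nabla F)+|\nabla F|^2\right)d\mu\\
&+\int_\Sigma\left(\II(\nabla_\Sigma f,\nabla_\Sigma f)+H_V(\partial_\nu F)^2\right)d\sigma .
\end{align*}
With this notation, the weighted Reilly formula (\cite{MD}, see also Section 2 of \cite{KM}) reads
\begin{equation}\label{E2.1}
Q(F)=\|LF\|^2+\|\nabla F\|^2+2\int_\Sigma\partial_\nu F\,Af\,d\sigma .
\end{equation}
The curvature assumption enters the proof only through the next lemma.

\begin{lemme}\label{P2.2}
For all $F\in\CC^\infty(M)$, we have $Q(F)\geq\frac12\|\nabla^2F\|^2$.
\end{lemme}

\begin{proof}
The function $\varphi=|\nabla F|$ is Lipschitz and $|\nabla\varphi|\leq|\nabla^2F|$. An integration by parts gives
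\[
0\leq\int_Mu^2\left|\nabla\frac\varphi u\right|^2d\mu
=\|\nabla\varphi\|^2+\int_M\frac{Lu}{u}\varphi^2\,d\mu-\int_\Sigma\frac{\partial_\nu u}{u}\varphi^2\,d\sigma .
\]
We use this inequality to bound from below one half of the term $\|\nabla^2F\|^2$ in $Q(F)$. Since $\varphi^2=|\nabla_\Sigma f|^2+(\partial_\nu F)^2$ on $\Sigma$, the three quantities of Assumption \ref{H} appear, and the result follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intertwining with the extension operator}\label{Section3}

In this section, we introduce the twisted norms on $\Sigma$ and we estimate the resolvent of $A$ in these norms. For $a\geq1$, we endow $H^1(M)$ with the norm
\[
\|F\|_a^2=\|\nabla F\|^2+a\|F\|^2 .
\]
If $f$ is the trace of a function of $H^1(M)$, we denote by $E_af$ the solution of $LF=aF$ with trace $f$, and we set
\[
[f]_a=\|E_af\|_a .
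\]
The function $E_af$ is orthogonal to $H^1_0(M)$ for $\|\cdot\|_a$, so it has the least norm among the extensions of $f$. For smooth functions, Green's formula gives the associated scalar product:
\begin{equation}\label{E3.1}
[f,g]_a=\int_\Sigma\partial_\nu(E_af)\,g\,d\sigma .
\end{equation}
Let $f$ be smooth and $F=E_af$. By \eqref{E2.1} and \eqref{E3.1}, we have
\begin{equation}\label{E3.2}
2[f,Af]_a=Q(F)-a^2\|F\|^2-\|\nabla F\|^2\geq Q(F)-a[f]_a^2 .
\end{equation}
Applying Reilly's formula to a harmonic extension is the idea of Choi and Wang~\cite{CW}, who did it for an eigenfunction. We read \eqref{E3.2} as a curvature bound for the whole semigroup $e^{-tA}$: it implies $[e^{-tA}f]_a\leq e^{at/2}[f]_a$. It will be more convenient to work with the Markov resolvent
\[
R_b=b(b+A)^{-1}.
\]

\begin{prop}\label{P3.1}
Let $1\leq a\leq b$. For all $g\in\CC^\infty(\Sigma)$, we have
\[
[R_bg]_a\leq\left(1-\frac a{2b}\right)^{-1}[g]_a\leq2[g]_a
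\qquad\text{and}\qquad Q(E_aR_bg)\leq b\,[g]_a^2 .
\]
The first estimate extends to the traces of functions of $H^1(M)$.
\end{prop}

\begin{proof}
Let $f=R_bg$, so that $bg=bf+Af$. By \eqref{E3.2},
\[
2b\,[f]_a[g]_a\geq2b\,[f,g]_a\geq(2b-a)[f]_a^2+Q(E_af).
\]
Since $Q\geq0$, this gives the first estimate. Maximising over the value of $[f]_a$, we get $Q(E_af)\leq b^2(2b-a)^{-1}[g]_a^2\leq b[g]_a^2$. The last assertion follows by density, because $R_b$ is continuous on $L^2(\sigma)$.
\end{proof}

The second estimate says that a function which varies slowly in $M$ is almost invariant for the boundary diffusion. Its right-hand side contains no derivative on $\Sigma$.

\begin{prop}\label{P3.2}
Let $b\geq1$ and let $S\in H^1(M)$, with trace $s$. Then
\[
[s-R_bs]_b\leq7\,\|\nabla S\| .
\]
\end{prop}

\begin{proof}
By density, we can assume that $S$ is smooth. Let $\Phi$ be the solution of $(b-L)\Phi=bS$ with $\partial_\nu\Phi=0$, and let $\phi$ be its trace. We expand $S$ in the Neumann eigenfunctions and we use \eqref{E2.1}, where the boundary term vanishes. This gives
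\begin{equation}\label{E3.3}
\|S-\Phi\|_b\leq\|\nabla S\|,\qquad Q(\Phi)=\|L\Phi\|^2+\|\nabla\Phi\|^2\leq\Big(\frac b4+1\Big)\|\nabla S\|^2 .
\end{equation}
We set $\psi=\phi-R_b\phi$, $\Psi=E_b\psi$ and $D=Q(\Psi)+b[\psi]_b^2$. We have $(b+A)\psi=A\phi$, so \eqref{E3.2} yields
\[
[\psi,A\phi]_b=b[\psi]_b^2+[\psi,A\psi]_b\geq D/2 .
\]
Now we polarise \eqref{E2.1}. As $\partial_\nu\Phi=0$, only one of the two boundary terms remains, and it is equal to $[\psi,A\phi]_b$ by \eqref{E3.1}. Since $Q$ is a non-negative quadratic form and $L\Psi=b\Psi$, the Cauchy-Schwarz inequality gives
\begin{align*}
[\psi,A\phi]_b&=Q(\Phi,\Psi)-\int_M\left(L\Phi\,L\Psi+\langle\nabla\Phi,\nabla\Psi\rangle\right)d\mu\\
&\leq Q(\Phi)^{1/2}\left(Q(\Psi)^{1/2}+\sqrt b\,[\psi]_b\right)\leq\left(2Q(\Phi)D\right)^{1/2}.
\end{align*}
Hence $D\leq8Q(\Phi)\leq16b\|\nabla S\|^2$, and $[\psi]_b\leq4\|\nabla S\|$. Finally, we write
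\[
s-R_bs=\psi+(\mathrm{id}-R_b)(s-\phi).
\]
By Proposition \ref{P3.1} and \eqref{E3.3}, the norm of the last term is at most $3\|\nabla S\|$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A rank-one property}\label{Section4}

We now study the boundary modes whose extensions are small in $L^2(\mu)$. Their tangential derivatives should be negligible, so that their differentials are normal to $\Sigma$, and therefore collinear. The difficulty is to carry this information from $\Sigma$ to $M$, because the ratio between $\sigma$ and $\mu$ may vary without control from one region to another. We overcome it by averaging against a different measure on $\Sigma$ for each point of $M$.

For a linear map $X:T_pM\to\R^k$, let $\delta(X)$ be its distance to the set of maps of rank at most one. The function $\delta$ is $1$-Lipschitz and invariant under isometries of the tangent spaces. The largest singular value of $X$ is $(|X|^2-\delta(X)^2)^{1/2}$.

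\begin{theo}[Rank-one property]\label{P4.1}
Let $k\geq1$, $1\leq\beta\leq b$ and $0<\eta\leq1$. Let $g\in\CC^\infty(\Sigma,\R^k)$ with $[g]_1\leq1$, and $F=E_1R_\beta g$. If $\|F\|\leq\eta/\sqrt b$, then
\[
\|\delta(dF)\|\leq200\left(\sqrt\eta+\frac\beta{\sqrt b}\right).
\]
\end{theo}

We first prepare the tools. For $p\in M$, we define
\[
\kappa_p(\varphi)=(E_bR_b\varphi)(p),\qquad\varphi\in\CC^0(\Sigma).
\]
By the maximum principle, $\kappa_p$ is a non-negative measure on $\Sigma$ of mass at most $1$. It describes the diffusion started at $p$, killed at rate $b$ until it hits $\Sigma$, and then run along $\Sigma$ during an exponential time. We write $\kappa(\varphi)$ for the function $p\mapsto\kappa_p(\varphi)$. For a Lipschitz function $G$ on $M$, identified with its trace, Proposition~\ref{P3.1} gives
\begin{equation}\label{E4.1}
\|\kappa(G)\|\leq b^{-1/2}[R_bG]_b\leq2b^{-1/2}\|G\|_b .
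\end{equation}
The measures $\kappa_p$ satisfy a weak form of Caccioppoli's inequality.

\begin{lemme}\label{P4.2}
For all $f\in\CC^\infty(\Sigma,\R^k)$, $p\in M$ and $r>0$, we have
\[
\kappa_p\!\left(\min(|\nabla_\Sigma f|,r)^2\right)\leq4r\,w(p),\qquad\text{where }\ w=\sqrt b\,\kappa(|f|)+\frac1{\sqrt b}\,\kappa(|Af|).
\]
\end{lemme}

\begin{proof}
For a smooth function $\varphi\geq0$, we have $-R_bA\varphi=bR_b\varphi-b\varphi\leq bR_b\varphi$. Therefore $\kappa_p(-A\varphi)\leq b\,\kappa_p(\varphi)$. We apply this to $\varphi=\chi(f)$, where
\[
\chi(z)=\sqrt{T^2+|z|^2}-T\qquad\text{and}\qquad T=r/\sqrt b .
\]
The function $\chi$ is convex, $1$-Lipschitz and satisfies $0\leq\chi(z)\leq|z|$. Its Hessian is at least $1/(3T)$ on the ball $\{|z|\leq T\}$. By the chain rule,
\[
-A\varphi\geq\frac1{3T}|\nabla_\Sigma f|^2\ind_{|f|\leq T}-|Af| .
\]
It follows that
\[
\kappa_p\!\left(|\nabla_\Sigma f|^2\ind_{|f|\leq T}\right)\leq3T\big(b\,\kappa_p(|f|)+\kappa_p(|Af|)\big)=3r\,w(p).
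\]
On the complement, Markov's inequality gives $r^2\kappa_p(|f|>T)\leq r\,w(p)$.
\end{proof}

The next lemma treats all the truncation levels $r$ at once. It is a vector-valued form of the dyadic truncation method of \cite{BCLS}.

\begin{lemme}\label{P4.3}
There is a $3$-Lipschitz map $\Theta:\R_+\to\ell^2(\Z)$ such that $|\Theta(r)|=r$ and $\langle\Theta(r),\Theta(r')\rangle\leq4\min(r,r')^2$ for all $r,r'\geq0$.
\end{lemme}

\begin{proof}
Let $(e_j)_{j\in\Z}$ be the canonical basis. For $t\in[j,j+1]$, we set
\[
e(t)=\cos\Big(\frac\pi2(t-j)\Big)e_j+\sin\Big(\frac\pi2(t-j)\Big)e_{j+1}.
\]
This is a curve of speed $\pi/2$ on the unit sphere, and $e(t)\perp e(t')$ if $|t-t'|\geq2$. We take $\Theta(r)=r\,e(\log_2r)$ and $\Theta(0)=0$. Then $|\Theta'|^2=1+(\pi/(2\ln2))^2\leq9$. The scalar product vanishes unless $\max(r,r')<4\min(r,r')$, and it is always at most $rr'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{P4.1}]
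We set $f=R_\beta g$, $X=dF$ and $s=\delta(X)$. We have $Af=\beta(g-f)$, so Proposition \ref{P3.1} and Lemma \ref{P2.2} give
\begin{equation}\label{E4.2}
\|X\|\leq2,\qquad\|\nabla^2F\|^2\leq2\beta,\qquad[Af]_1\leq3\beta .
\end{equation}
The functions $s$ and $|X|$ are Lipschitz, their gradients are bounded by $|\nabla^2F|$, and $s\leq|X|$. Along $\Sigma$, the normal part of $X$ has rank at most one, hence
\begin{equation}\label{E4.3}
s\leq|\nabla_\Sigma f|\quad\text{on }\Sigma .
\end{equation}

\emph{Step 1: a pointwise bound.} Let $S=\Theta(s)$. Let $p\in M$ be such that $r=s(p)>0$. By Lemma \ref{P4.3}, inequality \eqref{E4.3} and Lemma \ref{P4.2},
\begin{align*}
r^2&=\langle S(p),S(p)-\kappa_p(S)\rangle+\kappa_p\big(\langle S(p),S\rangle\big)\\
&\leq r\,|S(p)-\kappa_p(S)|+4\kappa_p\!\left(\min(s,r)^2\right)\\
&\leq r\,|S(p)-\kappa_p(S)|+16r\,w(p).
\end{align*}
We split $S-\kappa(S)=(S-E_bS)+E_b(S-R_bS)$, and we set
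\[
v=|S-E_bS|,\qquad v'=|E_b(S-R_bS)| .
\]
Then $s\leq v+v'+16w$ on $M$. As we also have $s\leq|X|$, we obtain
\begin{equation}\label{E4.4}
s\leq\min(|X|,v)+v'+16w .
\end{equation}
By \eqref{E4.2}, $\|S\|\leq2$ and $\|\nabla S\|^2\leq18\beta$. Proposition \ref{P3.2}, applied to each coordinate of $S$, gives
\begin{equation}\label{E4.5}
\|v'\|\leq\frac7{\sqrt b}\|\nabla S\|\leq\frac{30\beta}{\sqrt b}.
\end{equation}
Moreover, $S-E_bS$ is the orthogonal projection of $S$ on $H^1_0(M)$ for $\|\cdot\|_b$. So $v\in H^1_0(M)$ and
\begin{equation}\label{E4.6}
\|\nabla v\|\leq\|S\|_b\leq(18\beta+4b)^{1/2}\leq5\sqrt b .
\end{equation}

\emph{Step 2: the term $w$.} The function $|Af|$ is the trace of $|E_1Af|$, whose norm $\|\cdot\|_b$ is at most $\sqrt b\,[Af]_1$. By \eqref{E4.1} and \eqref{E4.2}, we get $\|\kappa(|Af|)\|\leq6\beta$.

The same argument is not sufficient for $|f|$, because the gradient of $|F|$ is not small. We use instead the majorant
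\[
G=\max(|F|,\tau|X|),\qquad\tau=\sqrt{\eta/b}.
\]
Almost everywhere, we have
\[
|\nabla G|\leq|X|\ind_{|F|>\tau|X|}+\tau|\nabla^2F|\leq\frac{|F|}\tau+\tau|\nabla^2F| .
\]
Consequently,
\[
\|G\|_b\leq\frac{\|F\|}\tau+\tau\sqrt{2\beta}+\sqrt b\,\|F\|+2\tau\sqrt b\leq6\sqrt\eta .
\]
The measures $\kappa_p$ are non-negative and $|f|\leq G$ on $\Sigma$. So \eqref{E4.1} gives $\sqrt b\,\|\kappa(|f|)\|\leq12\sqrt\eta$, and
\begin{equation}\label{E4.7}
\|w\|\leq12\sqrt\eta+\frac{6\beta}{\sqrt b}.
\end{equation}

\emph{Step 3: the interior term.} For $t>0$, the function $\zeta=v/(v+|X|+t)$ belongs to $H^1_0(M)$ and satisfies $|X||\nabla\zeta|\leq|\nabla v|+|\nabla^2F|$. We test the equation $LF=F$ against $\zeta F$. With \eqref{E4.2} and \eqref{E4.6}, this gives
\[
\int_M\zeta|X|^2\,d\mu\leq\int_M|F||X||\nabla\zeta|\,d\mu\leq\|F\|\left(5\sqrt b+\sqrt{2\beta}\right)\leq7\eta .
\]
We let $t\to0$. Since $v|X|^2/(v+|X|)\geq\frac12\min(|X|,v)^2$ wherever $v+|X|>0$, we obtain
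\begin{equation}\label{E4.8}
\|\min(|X|,v)\|^2\leq14\eta .
\end{equation}
The theorem follows by inserting \eqref{E4.5}, \eqref{E4.7} and \eqref{E4.8} in \eqref{E4.4}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison of spectra}\label{Section5}

It remains to count the modes. Collinear $1$-forms behave like scalar functions, except that their common direction may rotate and may not be orientable. We get rid of this direction by passing to the Gram matrix. The matrix $Y$ below is a variant of the square root $(XX^*)^{1/2}$, whose Lipschitz continuity was studied in \cite{AY}.

\begin{lemme}\label{P5.1}
Let $X=(X_1,\dots,X_k)$ be a family of smooth $1$-forms on $M$ such that $\|\sum_iz_iX_i\|^2\leq\theta|z|^2$ for all $z\in\R^k$. Then, for all $\Lambda>0$,
\[
\|X\|^2\leq\theta N_M(\Lambda)+2\|\delta(X)\|^2+\frac9\Lambda\|\nabla X\|^2 .
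\]
\end{lemme}

\begin{proof}
Let $Y=XX^*/|X|$, with $Y=0$ where $X=0$. It is a function on $M$ with values in the symmetric $k\times k$ matrices. The map $X\mapsto XX^*/|X|$ is $3$-Lipschitz and invariant under parallel translation, so $|\nabla Y|\leq3|\nabla X|$. Keeping only the largest singular value of $X$, we also have
\[
|Y|^2\geq\frac{(|X|^2-\delta(X)^2)^2}{|X|^2}\geq|X|^2-2\delta(X)^2 .
\]
Let $(\varphi_j)_{j\geq0}$ be an orthonormal basis of Neumann eigenfunctions and let $Z_j=\int_M\varphi_jY\,d\mu$. We have $|\langle Y,Z_j\rangle|\leq|Z_jX|$. The assumption, applied to the rows of $Z_j$, gives $\|Z_jX\|^2\leq\theta|Z_j|^2$. Therefore
\[
|Z_j|^2=\int_M\varphi_j\langle Y,Z_j\rangle\,d\mu\leq\sqrt\theta\,|Z_j|,
\]
that is, $|Z_j|^2\leq\theta$. We use this bound when $\lambda_j(M)\leq\Lambda$, and the Dirichlet energy for the other indices:
\[
\|Y\|^2=\sum_j|Z_j|^2\leq\theta N_M(\Lambda)+\frac1\Lambda\|\nabla Y\|^2 .\qedhere
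\]
\end{proof}

\begin{theo}[Comparison of spectra]\label{P5.2}
There is a universal constant $C$ with the following property. Under Assumption \ref{H} with constant $K$, for all $0<\varepsilon\leq1$ and all $\lambda>0$ such that $\lambda\geq K$, we have
\[
N_\Sigma(\lambda)\leq(2+\varepsilon)\,N_M\!\left(C\varepsilon^{-5}\lambda\right).
\]
\end{theo}

\begin{proof}
After scaling, we can assume that $\lambda=1$ and $K=1$. We fix $\beta\geq2$ and we set
\[
b=\beta^3,\qquad\Lambda=\beta^5,\qquad\theta=1+\frac3\beta,\qquad\ell=N_\Sigma(1),\qquad m=N_M(\Lambda).
\]
Let $\EE$ be the space spanned by the eigenfunctions of $A$ with eigenvalue at most $1$. It has dimension $\ell$, and we endow it with the scalar product $[\cdot,\cdot]_1$.

The operator $R_\beta$ maps $\EE$ into itself. It need not be symmetric for this scalar product, but it is almost an isometry. Indeed, Proposition \ref{P3.1} gives
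\begin{equation}\label{E5.1}
[R_\beta g]_1^2\leq\Big(1-\frac1{2\beta}\Big)^{-2}[g]_1^2\leq\theta\,[g]_1^2 .
\end{equation}
In the other direction, the eigenvalues of $R_\beta$ on $\EE$ are at least $\beta/(\beta+1)$. By Schur's inequality, the sum of their squares is at most the squared Hilbert-Schmidt norm. So, for every orthonormal basis $(g_i)$ of $\EE$,
\begin{equation}\label{E5.2}
\sum_{i=1}^\ell[R_\beta g_i]_1^2\geq\Big(1-\frac2\beta\Big)\ell .
\end{equation}

Let $\EE'$ be the set of $g\in\EE$ such that $E_1R_\beta g$ is orthogonal in $L^2(\mu)$ to the first $m$ Neumann eigenfunctions. Its dimension $k$ is at least $\ell-m$. If $k=0$, then $\ell\leq m$, which is better than the bound we are going to prove. Otherwise, we choose the basis so that $g_1,\dots,g_k$ span $\EE'$, and we set
\[
g=(g_1,\dots,g_k),\qquad F=E_1R_\beta g,\qquad X=dF .
\]
We have $[g]_1^2=k\leq\ell$. By the definition of $\EE'$, Proposition \ref{P3.1} and Lemma \ref{P2.2},
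\begin{equation}\label{E5.3}
\|F\|^2\leq\frac{\|X\|^2}\Lambda\leq\frac{4\ell}\Lambda,\qquad\|\nabla X\|^2\leq2\beta\ell .
\end{equation}
At most $m$ terms of the sum \eqref{E5.2} have been removed, and each of them is at most $\theta$. Hence
\begin{equation}\label{E5.4}
\|X\|^2=\sum_{i=1}^k[R_\beta g_i]_1^2-\|F\|^2\geq\Big(1-\frac2\beta-\frac4\Lambda\Big)\ell-\theta m .
\end{equation}

By \eqref{E5.3}, Theorem \ref{P4.1} applies to $g/\sqrt\ell$ with $\eta=2/\beta$. It gives $\|\delta(X)\|^2\leq C\ell/\beta$. By \eqref{E5.1}, the family $X$ satisfies the assumption of Lemma \ref{P5.1}. Therefore
\begin{equation}\label{E5.5}
\|X\|^2\leq\theta m+\frac{C\ell}\beta+\frac{18\beta\ell}\Lambda .
\end{equation}
Comparing \eqref{E5.4} and \eqref{E5.5}, we find a universal constant $C_0$ such that
\[
\Big(1-\frac{C_0}\beta\Big)\ell\leq2\Big(1+\frac3\beta\Big)m .
\]
If $\beta=C_1/\varepsilon$ with $C_1$ large enough, this yields $\ell\leq(2+\varepsilon)m$. As $\Lambda=C_1^5\varepsilon^{-5}$, the theorem is proved.
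\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Eigenvalue bounds and Poincar\'e inequalities}\label{Section6}

Theorem \ref{P5.2} transfers to $\Sigma$ any lower bound on the Neumann spectrum, whatever its origin. We first restate it in terms of eigenvalues and of heat traces.

\begin{corol}\label{P6.1}
Under Assumption \ref{H}, we have for all $k\geq1$,
\[
\lambda_{3k-1}(\Sigma)\geq c\,\lambda_k(M)-K .
\]
If $K=0$, then $\tr e^{-tA}\leq3\tr e^{ctL}$ for all $t>0$, where $L$ has the Neumann condition.
\end{corol}

\begin{proof}
We take $\varepsilon=1/2$ in Theorem \ref{P5.2} and $c=1/(32C)$. If the first inequality fails, there is $\lambda>0$ such that $\max(K,\lambda_{3k-1}(\Sigma))\leq\lambda<c\lambda_k(M)$. Then $N_\Sigma(\lambda)\geq3k$ and $N_M(\lambda/c)\leq k$, which contradicts the theorem. The second inequality follows from the identity $\tr e^{-tA}=t\int_0^\infty e^{-t\lambda}N_\Sigma(\lambda)\,d\lambda$ and its analogue on $M$.
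\end{proof}

For $k=1$ and $K=0$, this is a Poincar\'e inequality on $\Sigma$ with constant $C/\lambda_1(M)$, valid for the centred functions which are orthogonal to one more eigenfunction.

When $\MM\geq0$ and $\II\geq0$, it is known that $\lambda_1(M)\geq\pi^2/\diam(M)^2$, see \cite{BQ,LW}. If moreover $V=0$ and $\dim M=n$, Li and Yau \cite{LY} proved that $\lambda_k(M)\geq c_nk^{2/n}/\diam(M)^2$. These bounds now hold on $\Sigma$, although neither its curvature nor its intrinsic diameter appears in the assumptions.

\begin{corol}[Diameter bounds]\label{P6.2}
Under \eqref{E1.1}, we have
\[
\lambda_2(\Sigma)\geq\frac c{\diam(M)^2}.
\]
If moreover $V=0$ and $\dim M=n$, then $\lambda_{3k-1}(\Sigma)\geq c\,c_nk^{2/n}/\diam(M)^2$ for all $k\geq1$.
\end{corol}

The exceptional eigenvalue disappears when $\Sigma$ is connected and has non-negative curvature of its own. Indeed, on a closed connected weighted manifold with non-negative Bakry-\'Emery tensor, one has $\lambda_k\leq641k^2\lambda_1$. This is Theorem 1.1 of Liu~\cite{Liu}, which improves a result of Funano and Shioya \cite{FS}.

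\begin{corol}[Poincar\'e inequality on the boundary]\label{P6.3}
Assume \eqref{E1.1}, and assume that $\Sigma$ is connected with non-negative Bakry-\'Emery tensor. Then
\[
\lambda_1(\Sigma)\geq c\,\lambda_1(M).
\]
This applies in particular when $V=0$, the sectional curvature of $M$ is non-negative and $\Sigma$ is convex and connected.
\end{corol}

\begin{proof}
We combine Liu's inequality for $k=2$ with Corollary \ref{P6.1}. In the particular case, the Gauss equation shows that the sectional curvature of $\Sigma$ is non-negative.
\end{proof}

Finally, let $M$ be a convex body of $\R^n$ and let $V$ be convex. We denote by $\Cov_\mu$ the covariance matrix of the normalised measure $\mu$. Theorem 1.1 of Bizeul, Klartag and Lehec \cite{BKL} gives
\begin{equation}\label{E6.1}
\lambda_1(M)\geq c/\|\Cov_\mu\|_{\mathrm{op}} .
\end{equation}

\begin{corol}\label{P6.4}
Let $M\subset\R^n$, $n\geq2$, be a smooth convex body and let $V$ be a smooth convex potential with $H_V\geq0$. Then $\lambda_2(\Sigma)\geq c/\|\Cov_\mu\|_{\mathrm{op}}$. If $V=0$, the same bound holds for $\lambda_1(\Sigma)$.
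\end{corol}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{Section7}

We end with three examples, each of which tests one feature of Theorem \ref{P5.2}.

The first one concerns the factor $2$. Let $P$ be a closed connected manifold with non-negative Ricci curvature, $M=P\times[0,\tau]$ and $V=0$. The boundary consists of two copies of $P$, so $N_\Sigma(\lambda)=2N_M(\lambda)$ for $\lambda<\pi^2/\tau^2$. For $\lambda$ small enough, we have $N_\Sigma(\lambda)=2$ and $N_M(C\lambda)=1$, whatever the constant $C$. Thus no factor smaller than $2$ is possible in \eqref{E1.2}.

In the second example, the boundary is connected and the exceptional eigenvalue is still present. For $0<h\leq1/4$, we consider the plane domain bounded by an Angenent oval,
\[
M_h=\{(x,y):\ |y|<\pi/2,\ \cos y\geq h\cosh x\},
\]
with the convex potential $V=\sqrt{1+x^2}$.

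\begin{prop}\label{P7.1}
The domain $M_h$ satisfies \eqref{E1.1}, its boundary $\Sigma_h$ is connected, and
\[
\lambda_1(M_h)\geq c,\qquad\lambda_1(\Sigma_h)\leq Ch .
\]
\end{prop}

\begin{proof}
The function $G=h\cosh x-\cos y$ is convex on the strip $\{|y|<\pi/2\}$. On $\Sigma_h=\{G=0\}$, we have $|\nabla G|^2=1-h^2$ and $\nabla^2G=h\cosh x\;\mathrm{id}$. So the curvature of $\Sigma_h$ and the first coordinate of its normal are
\[
\II=\frac{h\cosh x}{\sqrt{1-h^2}},\qquad\nu_x=\frac{h\sinh x}{\sqrt{1-h^2}} .
\]
As $|V'|\leq1$, we get $|\partial_\nu V|\leq|\nu_x|\leq\II$, and \eqref{E1.1} holds. The domain contains the square $[-1,1]^2$, it lies in the strip, and $e^{-V}\leq e^{-|x|}$. Hence $\Cov_\mu$ is bounded uniformly in $h$, and \eqref{E6.1} gives $\lambda_1(M_h)\geq c$.

On $\Sigma_h$, the function $y$ is centred by symmetry and $|\nabla_\Sigma y|=|\nu_x|$. We have $|\nu_x|e^{-V}\leq h$, and the integral of $|\nu_x|$ with respect to arc length is at most $2\pi$. So $\int|\nabla_\Sigma y|^2d\sigma\leq2\pi h$. On the other hand, $|y|\geq1$ on the two arcs where $|x|\leq1$, so $\int y^2d\sigma\geq c$.
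\end{proof}

The last example shows that convexity alone is not sufficient in the weighted case. Let $M$ be the unit disc of $\mathbb{C}$. For an integer $m\geq2$ and $t>0$, we take
\[
V(z)=t\left(m^2|z|^2+\mathrm{Re}\,z^m\right).
\]
This potential is convex on the disc, so $\lambda_1(M)\geq\pi^2/4$. On the circle, it is equal to $t\cos(m\vartheta)$ up to a constant, and it has $m$ wells. We choose $m$ smooth functions with disjoint supports, each equal to $1$ near one of the wells. Their Rayleigh quotients tend to $0$ as $t\to+\infty$, and so does $\lambda_{m-1}(\Sigma)$. Without the condition on $H_V$, the boundary can therefore have arbitrarily many eigenvalues far below the spectral gap of $M$.

\end{document}
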